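\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}
\newcommand\pr{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\e{\mathrm e}
\newcommand\di{\mathrm d}
\newcommand\es{\mathfrak s}
\newcommand\cG{\mathcal G}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\oP{o_{\pr}}
\newcommand\OP{O_{\pr}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\title{Competing growth processes with an arbitrary fitness distribution\\ and the size of the winner in the condensation phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Mailler, M\"orters and Senkevich proved Poisson limit theorems for the largest of many competing growth processes, for bounded fitness distributions of Weibull type or of a smooth Gumbel type. We show that no extreme value assumption is needed: a Poisson limit holds for every fitness distribution, bounded or not, that has no atom at its supremum. For reinforced branching processes with bounded fitness we also remove the Malthusian condition. In the condensation phase with a regularly varying tail we then find the shape of the condensate and the share of the largest family. For the Bianconi--Barab\'asi tree with $n$ vertices in this phase, (a) the maximal degree is of order $n/\log\log n$, with an explicit Fr\'echet limit, and yet (b) almost surely a single vertex holds asymptotically the whole condensate along a sequence of times.
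\end{abstract}

\section{Introduction}
\subsection{Motivation}

Let a tree grow by one vertex at a time. Every vertex receives an independent fitness with law $\mu$, and a newcomer attaches to an old vertex chosen proportionally to degree times fitness. This is the model of Bianconi and Barab\'asi~\cite{BB}. How large is the largest degree, and which vertex has it? In continuous time the degrees become exponentially growing families with random rates and random birth times. The question is then about a race between the few families that start early and the many that start late, some of which are very fit.

Dereich, Mailler and M\"orters~\cite{DMM} described the winner for reinforced branching processes when $\mu$ has a regularly varying tail at its supremum. Mailler, M\"orters and Senkevich~\cite{MMS} introduced the general framework used below. Their main theorem treats bounded $\mu$ in the Gumbel domain of attraction, under four conditions on $-\log\mu(x,1)$ and its first two derivatives. For branching processes it also needs a Malthusian parameter. A related model, in which families arrive at a constant rate, is analysed in~\cite{BMMU}, again under extreme value assumptions.

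A short calculation suggests that such assumptions are unnecessary. Take $\tau_n=\frac1\lambda\log n$ and $Z_n(t)=\e^{F_n(t-\tau_n)}$, with $\mu$ of essential supremum one. We fix the fitness first and count birth ranks afterwards. A family of fitness $f$ exceeds the size $\e^u$ exactly if $n<\e^{\lambda t-\lambda u/f}$. Hence the expected number of such families is close to
\[
\e^{\lambda t}\int \e^{-\lambda u/f}\,\mu(\di f).
\]
This is a Laplace transform. However irregular $\mu$ is, replacing a large $u$ by $u+y$ multiplies it asymptotically by $\e^{-\lambda y}$, which is the signature of a Fr\'echet limit. Our first results turn this into a theorem for all $\mu$, including unbounded ones.

The calculation relies on knowing the birth times up to one random shift. This knowledge is lost when the Malthusian condition fails and condensation sets in~\cite{BCDR,DMM}. The birth times are then driven by the extremal families themselves. The \emph{main technical step} of this paper shows that the Poisson limit survives this feedback, for every bounded $\mu$. For regularly varying tails we go on to determine the growth of the population and the shape of the condensate, which were left open in \cite[Section~8]{DMM}.

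Section~\ref{sec:frame} contains the framework and the general results, and Section~\ref{sec:fit} illustrates them. The results on branching processes and on the tree are in Section~\ref{sec:exa}, which ends with a guide to the proofs.

\subsection{Our framework and principal results}\label{sec:frame}

Let $\mu$ be a probability distribution on $(0,\infty)$ with essential supremum $\es\in(0,\infty]$. \emph{Our only assumption on $\mu$ is that it has no atom at $\es$.} As in~\cite{MMS}, let
\begin{itemize}
\item $\mathbf F=(F_n)_{n\ge1}$ be i.i.d.\ with law $\mu$;
\item $0=\tau_1\le\tau_2\le\cdots$ be random birth times;
\item $Z_n(t)=X_n(F_n(t-\tau_n))\mathbf 1_{t\ge\tau_n}$, for non-negative non-decreasing processes $X_n$.
\end{itemize}
Put $M(t)=\#\{n:\tau_n\le t\}$ and $N(t)=\sum_n Z_n(t)$, and let $Z^{(1)}(t)\ge Z^{(2)}(t)\ge\cdots$ be the ordered family sizes. We make three assumptions, with parameters $\lambda,\gamma>0$ and $\rho:=\lambda/\gamma$.

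\medskip\noindent\textbf{(A1) Birth times.} For a finite random variable $T$, almost surely $\tau_n-\frac1\lambda\log n\to T$.

\medskip\noindent\textbf{(A2) Growth.} There are i.i.d.\ copies $\xi_n$ of a variable $\xi\in(0,\infty)$, independent of $\mathbf F$, such that for every $\varepsilon>0$
\[
\sup_{n\ge k}\pr\Big(\sup_{s\ge k}|\e^{-\gamma s}X_n(s)-\xi_n|>\varepsilon\,\Big|\,\mathbf F\Big)\to0\quad\text{in probability as }k\to\infty.
\]

\noindent\textbf{(A3) Tails.} For some $p>\rho/\es$ and $c_0>0$, the variables $A_n:=\sup_s\e^{-\gamma s}X_n(s)$ satisfy $\pr(A_n>x\mid\mathbf F)\le c_0x^{-p}$ for all $n$ and $x>0$.

\begin{note}
The birth times may depend on everything else in any way. Assumption (A3) weakens the exponential tail bound of~\cite{MMS}. Assumption (A2) merges their second and third assumptions and drops the density of $\xi$. They impose it on a window of indices defined through the regularity of $\mu$. We have no such window and ask for it for all large $n$, although the proof only uses it for the ``candidates'' of Lemma~\ref{lem:simple}.
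\end{note}

For $u\ge0$ define
\[
\psi(u)=\int\e^{-\rho u/f}\,\mu(\di f),\qquad \mu_u(\di f)=\frac{\e^{-\rho u/f}}{\psi(u)}\,\mu(\di f),
\]
and set $\psi=1$ on $[-\infty,0)$. For $t>0$ let $u_t$ be the solution of $\psi(u_t)=\e^{-\lambda t}$. We write $\delta(x)$ for the Dirac mass, $\Rightarrow$ for convergence in distribution, and $\Theta_1<\Theta_2<\cdots$ for the points of a unit rate Poisson process on $(0,\infty)$.

\begin{theo}[Poisson limit]\label{th:all}
Under (A1--3), as $t\to\infty$, the point process
\[
\sum_{n=1}^{M(t)}\delta\Big(\e^{\lambda(t-T)}\,\psi\big(\log Z_n(t)\big)\Big)
\]
converges vaguely in distribution on $[0,\infty)$ to the homogeneous Poisson process with intensity $\E[\xi^{\rho/\es}]$. This intensity is one if $\es=\infty$.
\end{theo}

For bounded fitness the normalisation is linear and we can follow further characteristics.

\begin{theo}[Marked Poisson limit]\label{th:marked}
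Assume (A1--3) and $\es=1$. Let $h_t$ be measurable maps from $(0,1)$ to a compact metric space $E$ such that $\mu_{u_t}\circ h_t^{-1}$ converges weakly to some $Q$. Then
\[
\sum_{n=1}^{M(t)}\delta\big(h_t(F_n),\ \xi_n,\ \e^{-u_t+\gamma T}Z_n(t)\big)
\]
converges vaguely in distribution on $E\times[0,\infty]\times(0,\infty]$ to the Poisson process with intensity
\[
Q(\di x)\ w^\rho\,\pr(\xi\in\di w)\ \rho z^{-\rho-1}\di z.
\]
Moreover, for each $z>0$, the families with $Z_n(t)\ge z\e^{u_t}$ satisfy, uniformly,
\begin{equation}\label{eq:birth}
\log Z_n(t)=\gamma F_n(t-\tau_n)+\log\xi_n+\oP(1).
\end{equation}
\end{theo}

\begin{cor}[Limits of family characteristics]\label{cor:char}
Assume (A1--3) and $\es=1$. Let $V(t)$ and $S(t)$ be the fitness and birth time of the largest family. As $t\to\infty$,
\begin{enumerate}[(i)]
\item $\e^{-u_t+\gamma T}Z^{(1)}(t)\Rightarrow(\E[\xi^\rho]/\Theta_1)^{1/\rho}$, a Fr\'echet variable of shape $\lambda/\gamma$;
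\item the total variation distance between the law of $V(t)$ and $\mu_{u_t}$ tends to zero;
\item $S(t)=t-u_t/(\gamma V(t))+\OP(1)$.
\end{enumerate}
\end{cor}

\begin{note}
By (ii), limit laws for the winner's fitness are limit laws for an exponential family. Balkema, Kl\"uppelberg and Resnick~\cite{BKR} showed that the non-degenerate affine limits of such families are Gaussian or Gamma. These are the two types that appear in~\cite{MMS}. Part (ii) also describes the fitness in the Gumbel case, where \cite[Corollary~4]{MMS} gives only size and birth time.
\end{note}

\subsection{Examples of fitness distributions}\label{sec:fit}
\begin{enumerate}[(1)]
\item If $\mu(1-x,1)\sim x^\alpha$, then $\psi(u)\sim\Gamma(\alpha+1)(\rho u)^{-\alpha}\e^{-\rho u}$. Corollary~\ref{cor:char} returns the Fr\'echet and Gamma limits of \cite[Corollary~2]{MMS}.
\item The distribution with $-\log\mu(x,1)=\log\frac{\e}{1-x}\,\log\log\frac{\e}{1-x}$ is listed in~\cite{MMS} as lying outside their framework. It is covered here.
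\item So is $\mu=\sum_{j\ge1}2^{-j}\delta(1-2^{-j})$, which belongs to no maximum domain of attraction.
\item If $\mu$ is standard exponential, then $\log\psi(u)\sim-2\sqrt{\rho u}$. Theorem~\ref{th:all} gives the fluctuations of $\log Z^{(1)}(t)$, whose leading order is $\gamma\lambda t^2/4$.
\end{enumerate}

\section{Examples and applications}\label{sec:exa}
From here on, except in Section~\ref{sec:general}, $\mu$ lives on $(0,1)$ and $\es=1$.

\subsection{Reinforced branching processes}
Let $(p_{ij})$ be a finitely supported distribution on $\mathbb N_0^2$ with $\gamma=\sum ip_{ij}>0$ and $\beta=\sum jp_{ij}>0$. We start with one individual, whose fitness has law $\mu$. Individuals never die, and one of fitness $f$ reproduces at rate $f$. With probability $p_{ij}$ it then adds $i$ members of fitness $f$ to its family and founds $j$ new one-member families, with independent fitnesses of law $\mu$. This includes the selection and mutation models of~\cite{DMM,MMS}. Put
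\[
m=\frac\beta\gamma\int\frac f{1-f}\,\mu(\di f)\in(0,\infty].
\]
If $m>1$, let $\lambda>\gamma$ solve $\beta\int\frac{f}{\lambda-\gamma f}\mu(\di f)=1$. By Nerman's theorem~\cite{Nerman}, $\e^{-\lambda t}M(t)$ then has a positive finite limit almost surely, and (A1--3) hold; see \cite[Section~2.1.2]{MMS}. So Theorem~\ref{th:marked} applies.

If $m\le1$ we set $\lambda=\gamma$. Now (A1) is not available, and we let the birth times supply the normalisation. With $M(s)=0$ for $s<0$, define
\[
\Lambda_t(u)=\int M\Big(t-\frac u{\gamma f}\Big)\,\mu(\di f),\qquad a_t=\inf\{a\ge1:\Lambda_t(\log a)\le1\}.
\]

\begin{theo}[Poisson limit without the Malthusian condition]\label{th:cond}
If $m\le1$, then $\sum_n\delta(Z_n(t)/a_t)$ converges vaguely in distribution on $(0,\infty]$ to the Poisson process with intensity $z^{-2}\di z$.
\end{theo}

\begin{cor}[Universal ratios]\label{cor:ratio}
For every $\mu$ and every value of $m$, as $t\to\infty$ or along the random times $t=\tau_n$,
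\[
\Big(\frac{Z^{(k)}(t)}{Z^{(1)}(t)}\Big)_{k\ge1}\Rightarrow\Big(\Big(\frac{\Theta_1}{\Theta_k}\Big)^{\gamma/\lambda}\Big)_{k\ge1}
\qquad\text{and}\qquad\frac{Z^{(1)}(t)}{N(t)}\to0\ \text{ in probability.}
\]
\end{cor}

For regularly varying tails both statements follow, as $t\to\infty$, from~\cite{DMM}. That paper gives no rate in the second one when $m<1$. In this phase a proportion
\[
\omega=\frac{\gamma(1-m)}{\beta+\gamma}
\]
of the population has fitness tending to one and forms the condensate \cite[Theorem~2.1]{DMM}.

\begin{theo}[The condensate and its largest family]\label{th:rv}
Let $m<1$, and let $x\mapsto\mu(1-x,1)$ be regularly varying at zero with index $\alpha>1$. As $t\to\infty$,
\begin{enumerate}[(i)]
\item for every $x>0$, in probability,
\[
\frac1{N(t)}\sum_nZ_n(t)\mathbf 1_{\{\gamma t(1-F_n)<x\}}\to\frac{\omega}{\Gamma(\alpha)}\int_0^xy^{\alpha-1}\e^{-y}\,\di y;
\]
\item also along $t=\tau_n$,
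\[
\Big(\frac{Z^{(k)}(t)\log t}{N(t)}\Big)_{k\ge1}\Rightarrow\Big(\frac{\omega(\alpha-1)}{\alpha\,\Theta_k}\Big)_{k\ge1};
\]
\item $N(t)=\e^{\gamma t}\,\mu(1-\tfrac1t,1)\,(\log t)^{1-\alpha+\oP(1)}$;
\item $\limsup Z^{(1)}(t)/N(t)=\omega$ almost surely.
\end{enumerate}
\end{theo}

Gamma-shaped condensates were found earlier in Kingman's deterministic model~\cite{DM} and in a network with deterministic normalisation~\cite{Dereich}. Neither has the feedback described above.

\subsection{The tree of Bianconi and Barab\'asi}
Start the tree from one vertex of formal degree one. It is then the case $p_{11}=1$ observed at the times $\tau_n$, see~\cite{DMM}, and $N(\tau_n)=2n-1$. Let $D^{(k)}_n$ be the $k$th largest degree when there are $n$ vertices. For every $\mu$, Corollary~\ref{cor:ratio} gives
\[
\pr\big(D^{(1)}_n\ge xD_n^{(2)}\big)\to x^{-\lambda}\qquad(x\ge1).
\]
In the setting of Theorem~\ref{th:rv} we have $\tau_n\sim\log n$, and therefore
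\[
\frac{\log\log n}{n}\,D_n^{(k)}\Rightarrow\frac{(1-m)(\alpha-1)}{\alpha\,\Theta_k},\qquad
\limsup_{n\to\infty}\frac{D^{(1)}_n}n=1-m\quad\text{almost surely.}
\]
Bianconi and Barab\'asi predicted that one vertex acquires a positive fraction of all edges. By~\cite{DMM} this fails at typical times. We see that it fails only by a factor $\log\log n$, and that it is true infinitely often. Extensive condensation in a different model is proved in~\cite{FJ}.

\begin{note}
We do not treat branching processes with unbounded fitness. They grow superexponentially or explode, and so violate (A1). We also do not identify the order of $Z^{(1)}(t)/N(t)$ for $m\le1$ outside the setting of Theorem~\ref{th:rv}.
\end{note}

Section~\ref{sec:general} proves the results of Section~\ref{sec:frame}. Section~\ref{sec:nomalthus} proves Theorem~\ref{th:cond} and Corollary~\ref{cor:ratio}; its key step is Lemma~\ref{lem:atoms}. Section~\ref{sec:condensate} proves Theorem~\ref{th:rv}. Constants $C$ may change from line to line, and ``whp'' means with probability tending to one.

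\section{Convergence of the point processes}\label{sec:general}
\subsection{Preliminaries on the fitness distribution}

\begin{lem}\label{lem:psi}
\begin{enumerate}[(a)]
\item As $u\to\infty$, $\mu_u\to\delta(\es)$ weakly on $(0,\infty]$ and $-(\log\psi)'(u)\to\rho/\es$. For fixed $y$, $\psi(u+y)/\psi(u)\to\e^{-\rho y/\es}$ and $\|\mu_{u+y}-\mu_u\|_{\rm TV}\to0$.
\item For $q>\rho/\es$ there is $C$ with $\psi(u-y)\le C\e^{qy}\psi(u)$ for all $u,y\ge0$.
\item If $t,u\to\infty$ with $\e^{\lambda t}\psi(u)$ bounded, then $r(t,u):=\int\min(1,\e^{\lambda t-\rho u/f})\,\mu(\di f)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $f_0<f_1<\es$ we have $\psi(u)\ge\mu[f_1,\infty)\,\e^{-\rho u/f_1}$. Hence
\begin{equation}\label{eq:lowf}
\sup_{f\le f_0}(1+1/f)\,\e^{-\rho u/f}=o(\psi(u)).
\end{equation}
As $-(\log\psi)'(u)=\rho\int f^{-1}\di\mu_u$, this gives the first three claims of (a). The density $\di\mu_{u+y}/\di\mu_u=\e^{-\rho y/f}\psi(u)/\psi(u+y)$ then tends to one in $\mu_u$-probability, which gives the fourth. For (b), note that $-(\log\psi)'\le q$ beyond some $u_0$, while $\psi(u_0)\le\psi\le1$ below $u_0$. For (c), \eqref{eq:lowf} yields $r(t,u)\le\mu(f_0,\infty)+o(1)$, and we let $f_0\uparrow\es$.
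\end{proof}

\subsection{Convergence of a simpler point process}
We first take deterministic birth times. Let $G_n(t)=\gamma F_n(t-\frac1\lambda\log n)$ and
\begin{align*}
D(t,u)&=\{n:G_n(t)\ge0,\ G_n(t)+\log\xi_n>u\},\\
\tilde D(t,u)&=\{n:G_n(t)\ge0,\ X_n(G_n(t)/\gamma)>\e^u\}.
\end{align*}
Both sets increase in $t$ and decrease in $u$.

\begin{lem}\label{lem:simple}
Let $t,u\to\infty$ with $\e^{\lambda t}\psi(u)\to x\in(0,\infty)$, and write $D=D(t,u)$.
\begin{enumerate}[(a)]
\item We have $\max_n\pr(n\in D)\to0$. For Borel sets $B_t$ and $B'$,
\[
\sum_n\pr(n\in D,\,F_n\in B_t,\,\xi_n\in B')=x\,\mu_u(B_t)\,\E[\xi^{\rho/\es};\xi\in B']+o(1).
\]
\item Whp $\tilde D(t,u)=D$. Uniformly in $n\in D$ and $s\ge u/(2\gamma)$, we have $\log X_n(s)=\gamma s+\log\xi_n+\oP(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $q\in(\rho/\es,p)$. By (A2) and (A3), $\pr(\xi>y)\le c_0y^{-p}$, so $\E\xi^q<\infty$.

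(a) We have $G_n(t)>y$ exactly if $n<\e^{\lambda t-\rho y/F_n}$. So for $y\ge0$,
\begin{equation}\label{eq:count}
0\le\e^{\lambda t}\psi(y)\mu_y(B)-\sum_n\pr(G_n(t)>y,\,F_n\in B)\le r(t,y).
\end{equation}
The first inequality also holds for the events $G_n(t)\ge y$. Moreover $\pr(G_n(t)>y)\le\pr(G_1(t)>y)\le r(t,y)$. Now condition on $\xi_n=w$ and take $y=(u-\log w)^+$. By Lemma~\ref{lem:psi} the conditional sum equals $xw^{\rho/\es}\mu_u(B_t)+o(1)$ and is at most $C(1+w^q)$. Dominated convergence gives both claims.

(b) Fix an integer $L$ and call $n$ a \emph{candidate} if $G_n(t)>u-L$. Split the other indices according to $G_n(t)\in(u-j-1,u-j]$. By (A3), \eqref{eq:count} and Lemma~\ref{lem:psi}(b), the expected number of non-candidates in $D\cup\tilde D(t,u)$ is at most
\[
C\sum_{j\ge L}\e^{-pj}\e^{\lambda t}\psi(u-j-1)\le C\sum_{j\ge L}\e^{(q-p)j},
\]
which is small for large $L$.

The set of candidates is determined by $\mathbf F$. It has bounded expected size, and whp it avoids any fixed finite set of indices. A union bound in (A2), together with $\xi>0$, gives the approximation of $\log X_n(s)$ for all candidates. Finally, by (a), the expected size of $D(t,u-\varepsilon)\setminus D(t,u+\varepsilon)$ is $O(\varepsilon)+o(1)$. Hence whp a candidate lies in $D$ exactly if it lies in $\tilde D(t,u)$.
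\end{proof}

\subsection{Proof of Theorems~\ref{th:all} and~\ref{th:marked} and Corollary~\ref{cor:char}}
The pairs $(F_n,\xi_n)$ are independent. Take finitely many of the sets in Lemma~\ref{lem:simple}(a), with converging expected sizes. The numbers of indices in the disjoint classes they generate then converge to independent Poisson variables.

This remains true conditionally on any event $H$ of positive probability, which is the mixing property of R\'enyi~\cite{Renyi}. Indeed, whp the first $k$ pairs do not contribute, so it is true if $H$ depends on these pairs only. In general, approximate $\pr(H\mid(F_n,\xi_n)_n)$ in $L^1$ by functions of finitely many pairs.

For $a\in\mathbb R$ let $K_t(a)=\{n:\log Z_n(t)>u_{t-T-a}\}$. These are the families whose points in Theorem~\ref{th:all} lie in $[0,\e^{\lambda a})$. The lower bound on $\psi$ in the proof of Lemma~\ref{lem:psi} gives $u_t\ge\gamma ft-C_f$ for all $f<\es$. So each fixed $n$ eventually leaves $K_t(a)$.

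Fix $\delta>0$ and $\tau\in\delta\mathbb Z$. On $H=\{\tau\le T<\tau+\delta\}$, all but finitely many $n$ satisfy $\tau-\delta\le\tau_n-\frac1\lambda\log n\le\tau+2\delta$. Monotonicity of $X_n$ and Lemma~\ref{lem:simple}(b) therefore show that, whp on $H$,
\begin{equation}\label{eq:sandwich}
D(t-\tau-2\delta,\,u_{t-\tau-a})\subseteq K_t(a)\subseteq D(t-\tau+\delta,\,u_{t-\tau-\delta-a}).
\end{equation}
The set $D(t-\tau,u_{t-\tau-a})$ lies between the same bounds. The three $D$-sets correspond to $x=\e^{\lambda(a-2\delta)}$, $\e^{\lambda(a+2\delta)}$ and $\e^{\lambda a}$ in Lemma~\ref{lem:simple}. By mixing,
\[
\limsup_{t\to\infty}\pr\big(K_t(a)\ne D(t-\tau,u_{t-\tau-a})\,\big|\,H\big)\le C\delta,
\]
with $C$ independent of $\tau$. Apply this to finitely many values of $a$, sum over $\tau$ and let $\delta\downarrow0$. The counts $|K_t(a)|$ converge jointly to those of the asserted Poisson process, which proves Theorem~\ref{th:all}.

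Now let $\es=1$. By Lemma~\ref{lem:psi}(a), $u_{t+y}-u_t\to\gamma y$ locally uniformly, and $\mu_{u_{t+y}}$ is close to $\mu_{u_t}$ in total variation. In particular $u_{t-T-a}=u_t-\gamma T-\gamma a+o(1)$. Repeat the argument with $a=-\frac1\gamma\log z$, counting only indices with $h_t(F_n)\in B$ and $\xi_n\in B'$, for continuity sets $B,B'$. The limiting means are $Q(B)\,\E[\xi^\rho;\xi\in B']\,z^{-\rho}$, which gives the convergence in Theorem~\ref{th:marked}. Equation~\eqref{eq:birth} follows from~\eqref{eq:sandwich} and Lemma~\ref{lem:simple}(b).

Parts (i) and (iii) of Corollary~\ref{cor:char} are read off from the point with the largest last coordinate. For (ii), take arbitrary Borel sets $B_t$ and put $h_t=\mathbf 1_{B_t}$. Along any subsequence on which $\mu_{u_t}(B_t)$ converges, $\pr(V(t)\in B_t)$ has the same limit.\qed

\section{Branching without the Malthusian condition}\label{sec:nomalthus}

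We rescale time so that $\gamma=1$, and write $b$ for the old ratio $\beta/\gamma$. As in~\cite{MMS}, the families carry i.i.d.\ \emph{marks} $(F,Y,\Pi)$, with $F$ independent of $(Y,\Pi)$. At age $a$ a family has $Y(Fa)$ members and has founded $\Pi(Fa)$ families, its \emph{children}. We use two equivalent labellings.
\begin{itemize}
\item Order of birth. If $\cG_n$ is generated by the first $n$ marks, then $\tau_{n+1}$ is $\cG_n$-measurable and the next mark is independent of $\cG_n$.
\item Vertices $v$ of the genealogical tree, with generation $|v|$. Disjoint subtrees are independent copies of the whole process.
\end{itemize}
We write $\cF_t$ for the history up to time $t$.

The following facts are standard for bounded offspring numbers; see \cite[Chapter~III]{AN} and \cite[Lemma~5]{MMS}. We have $\E Y(s)=\e^s$, $\E\Pi(s)=b(\e^s-1)$ and $\|\Pi(s)\|_2\le C\e^s$. Almost surely $\e^{-s}Y(s)\to\xi>0$, with $\E\xi=1$, and $A=\sup_s\e^{-s}Y(s)$ has all moments. The law of large numbers for the reproduction events gives $\Pi(s)/Y(s)\to b$ and $M(t)/N(t)\to b/(1+b)$ almost surely.

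Until Section~\ref{sec:ratio} we assume $m\le1$.

\subsection{Regularity of the birth times}

\begin{prop}\label{prop:reg}
Almost surely, $M(s+y)/M(s)\to\e^y$ as $s\to\infty$, locally uniformly in $y$. Consequently, for every $\varepsilon>0$ there is a random $C<\infty$ with
\begin{equation}\label{eq:potter}
C^{-1}\e^{(1-\varepsilon)y}\le M(s+y)/M(s)\le C\e^{(1+\varepsilon)y}\qquad(s,y\ge0).
\end{equation}
\end{prop}

\begin{proof}
The mean rate $\pi(s)$ at which families are founded solves $\pi=\pi_0+\pi_0*\pi$, where $\pi_0(s)=b\int f\e^{fs}\mu(\di f)$. On $L^2(\mu)$ let $\zeta(f)=\sqrt{bf}$, and consider the bounded self-adjoint operator $(\mathsf Hz)(f)=fz(f)+\langle\zeta,z\rangle\zeta(f)$. By Duhamel's formula, $\pi(s)=\langle\zeta,\e^{s\mathsf H}\zeta\rangle$.

The spectral theorem makes $\pi$ a positive mixture of exponentials. So $\pi'/\pi$ increases to the exponential growth rate of $\pi$. This rate is at least one because $\pi\ge\pi_0$. It is at most one because $\int\e^{-\theta s}\pi_0(s)\di s<m\le1$ for $\theta>1$. Thus $\pi'/\pi\uparrow1$.

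The progeny of one individual of fitness $f$ founds families at mean rate $bfg_f(s)$, where
\[
g_f(s)=\e^{fs}+\int_0^s\e^{fw}\pi(s-w)\,\di w,\qquad \frac{g_f'}{g_f}=f+\frac{\pi}{g_f}.
\]
We claim that $g_f'/g_f\to1$ uniformly in $f$. Since $\pi(s-w)\ge\e^{-w}\pi(s)$, we have $g_f/\pi\ge\int_0^s\e^{-(1-f)w}\di w$, and hence $g_f'/g_f\le1+1/s$. For the lower bound it suffices to consider $f\le1-2\varepsilon$. Choose $s_0$ with $\pi'/\pi\ge1-\varepsilon$ on $[s_0,\infty)$. There
\[
(g_f/\pi)'\le1-(1-\varepsilon-f)\,g_f/\pi .
\]
So $g_f/\pi\le(1-\varepsilon-f)^{-1}+C\e^{-\varepsilon s}$, and $g_f'/g_f\ge1-\varepsilon-o(1)$. This proves the claim.

Fix $\delta>0$ and $w\in\delta\mathbb N$. Given $\cF_s$, the increment $M(s+w+\delta)-M(s+w)$ is a sum of independent contributions, one for each individual. An individual of fitness $f$ contributes a mean $bf\int_w^{w+\delta}g_f\ge b\delta f$. Its second moment is at most $Cf$, as it reproduces at all before time $s+w+\delta$ with probability $O(f)$. The total fitness is at least $F_1Z_1(s)$, which grows exponentially. By Chebyshev's inequality and the conditional Borel--Cantelli lemma, the increment is almost surely asymptotic to its conditional mean along $s\in\delta\mathbb N$.

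Compare $w$ with $w+\delta$ for large $w$ and use the claim. The ratio of consecutive increments of $M$ on the grid $\delta\mathbb N$ then tends to $\e^\delta$, and hence so does $M((k+1)\delta)/M(k\delta)$. As $\delta$ is arbitrary and $M$ is monotone, the proposition follows.
\end{proof}

\begin{lem}\label{lem:shift}
Let $u=u(t)\sim t$. Almost surely, for all real $r,y$,
\[
\Lambda_{t-r}(u+y)=(\e^{-r-y}+o(1))\Lambda_t(u)+o(1).
\]
For some random $C$, also $\Lambda_t((u-y)^+)\le C\e^{8y}(\Lambda_t(u)+1)$ for all $y\ge0$ and large $t$.
\end{lem}

\begin{proof}
Choose $s_0$ large and then $\eta$ small. For $f\le1-\eta$ both integrands in the first claim vanish when $t$ is large. The values $f>1-\eta$ with $t-u/f\le s_0$ contribute at most $M(s_0+|r|+2|y|)\,\mu(1-\eta,1)$ to either integral, which is small. For the remaining $f$, the ratio of the integrands is close to $\e^{-r-y}$ by Proposition~\ref{prop:reg}.

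By~\eqref{eq:potter}, $M(s+w)\le C\e^{2w}(M(s)+1)$ for all real $s$ and $w\ge0$. This gives the second claim for the part $f\ge\frac14$ of the integral. The part $f<\frac14$ vanishes unless $y\ge t/4$, and then it is at most $M(t)\le C\e^{8y}$.
\end{proof}

\subsection{Convergence of the random intensity}
We normalise through the Laplace transform and identify subsequential limits by a fixed point equation, as in the Seneta--Heyde theory of~\cite{BK}. We then have to show that the limit is a function of the marks, a property called endogeny~\cite{AB}. The endogeny results of~\cite{ABM} assume a Malthusian exponent, so a different argument is needed here.

Let $\bar u_t$ be the least integer $u\ge0$ with $\E\e^{-\Lambda_t(u)}\ge\frac12$. Since $\Lambda_t(t)=0$ and $\Lambda_t((1-\varepsilon)t)\to\infty$, we have $\bar u_t\sim t$. Put $\varphi_t(r)=1-\E\exp(-\Lambda_{t-r}(\bar u_t))$, which is non-increasing in $r$.

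\begin{lem}\label{lem:apriori}
For every $\theta\in(0,1)$ there is $C_\theta$ such that $\varphi_t(r)\le C_\theta\e^{-\theta r}$ for all $t,r\ge0$.
\end{lem}

\begin{proof}
Let $D_r$ be the number of children born by time $r$ to the first family with fitness above $\theta$. For large $r$, $\pr(D_r\ge\e^{\theta r})\ge\frac34$. The functional $\Lambda$ is additive over families, and these children start independent subtrees. Hence
\[
\tfrac12\le\E(1-\varphi_t(r))^{D_r}\le\tfrac14+\exp(-\e^{\theta r}\varphi_t(r)).\qedhere
\]
\end{proof}

Together with Lemma~\ref{lem:shift}, applied with a large fixed $r$, this shows that $\Lambda_t(\bar u_t)$ is tight. Let $\Lambda^v_t$ be the functional $\Lambda_t$ for the subtree of $v$, with its clock started at the birth of $v$. Every sequence of times tending to infinity has a subsequence along which the marks and the variables $\Lambda^v_t(\bar u_t)$ converge jointly in law. Fix such a subsequence. Call the limits $W_v$, and write $W$ for the one at the root.

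The law of the marks does not depend on $t$, so the convergence holds jointly with any measurable function of the marks. The independence of disjoint subtrees, from each other and from the marks outside them, passes to the limit. By Lemmas~\ref{lem:shift} and~\ref{lem:apriori},
\begin{equation}\label{eq:phi}
\varphi(r):=1-\E\exp(-\e^{-r}W)\le C_\theta\e^{-\theta r}\qquad(\theta<1,\ r\ge0).
\end{equation}

Summing over the children $c$ of the root, we have
\[
\Lambda_t(\bar u_t)=\mu[\bar u_t/t,1)+\sum_c\Lambda^c_{t-\tau_c}(\bar u_t).
\]
The first term tends to zero, and Lemma~\ref{lem:shift} applies to each summand. Given the mark of the root, consider the sum over all children after the $k$th. Its minimum with one has mean at most $2C_\theta\sum\e^{-\theta\tau_c}$, summed over the same children. For $\theta\in(F_1,1)$ this tends to zero as $k\to\infty$, uniformly in $t$. The same argument works at every vertex, so almost surely
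\begin{equation}\label{eq:fix}
\e^{-\tau_v}W_v=\sum_{c\text{ child of }v}\e^{-\tau_c}W_c .
\end{equation}
Minimality of $\bar u_t$ gives $\E\exp(-\e W)\le\frac12$, so $\pr(W=0)<1$. As the root has infinitely many children, \eqref{eq:fix} forces $W>0$ almost surely.

\begin{lem}[No line of descent dominates]\label{lem:atoms}
Almost surely, $\max_{|v|=k}\e^{-\tau_v}W_v\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
Fix $\delta>0$ and call $v$ \emph{heavy} if $\e^{-\tau_v}W_v>\delta$. By~\eqref{eq:fix}, ancestors of heavy vertices are heavy, and each generation contains finitely many heavy vertices. By K\"onig's lemma it suffices to exclude an infinite heavy ray. Let $\eta\in(0,\frac12)$ and call $v$ \emph{fit} if $F_v>1-\eta$.

\emph{Step 1: an infinite heavy ray contains a fit vertex.} Since $m\le1$ and $\mu(1-\eta,1)>0$, there is $\theta\in(1-\eta,1)$ with
\[
m':=b\int_{f\le1-\eta}\frac f{\theta-f}\,\mu(\di f)<1.
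\]
The sum of $\e^{-\theta\tau_v}$ over the vertices of generation $k$ without a fit strict ancestor has mean $(m')^k$. By~\eqref{eq:phi}, the expected number of heavy vertices without a fit strict ancestor is at most $C\sum_k(m')^k<\infty$.

\emph{Step 2: children of fit vertices are rarely heavy.} Let $\cL$ be the set of fit vertices without a fit strict ancestor. Let $\mathcal H$ be generated by $\cL$, the fitnesses on $\cL$, and the marks of all vertices that are neither in $\cL$ nor descend from it. For $v\in\cL$ put
\[
R_v=\sum_{c\text{ child of }v}\varphi(\tau_c),\qquad
x_v=\E[R_v\mid\mathcal H]=bF_v\int_0^\infty\e^{F_va}\varphi(\tau_v+a)\,\di a,
\]
and let $S_\eta=\sum_{v\in\cL}x_v$. Writing $w=\e^{-r}W$, we have
\[
\chi(r):=\varphi(r)+\varphi'(r)=\E[1-(1+w)\e^{-w}].
\]
Hence $\pr(\e^{-r}W>\delta)\le C_\delta\chi(r)$. Integration by parts, justified by~\eqref{eq:phi}, gives for $f<1$
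\[
\int_0^\infty\e^{fa}\chi(\tau+a)\,\di a=(1-f)\int_0^\infty\e^{fa}\varphi(\tau+a)\,\di a-\varphi(\tau).
\]
So, given $\mathcal H$, the expected number of heavy children of $\cL$ is at most $C_\delta\,\eta S_\eta$.

\emph{Step 3: $S_\eta$ is tight, uniformly in $\eta$.} We have $0\le-\varphi'\le\varphi$ and
\[
R_v=-\int_0^\infty\Pi_v(F_va)\,\varphi'(\tau_v+a)\,\di a .
\]
Minkowski's inequality and $F_v>\frac12$ give $\E[R_v^2\mid\mathcal H]^{1/2}\le Cx_v$. Let $R=\sum_{v\in\cL}R_v$. The Paley--Zygmund inequality, applied to finite subsums, gives $\pr(R>K/2\mid\mathcal H)\ge c_1$ on $\{S_\eta>K\}$, where $c_1>0$ does not depend on $\eta$ or $K$.

On the other hand, $W\ge\sum_c\e^{-\tau_c}W_c$, summed over the children of $\cL$. Given $\mathcal H$ and the marks on $\cL$, the mean of $\e^{-W}$ is therefore at most $\prod_c(1-\varphi(\tau_c))\le\e^{-R}$. It follows that
\[
c_1\pr(S_\eta>K)\le\pr(R>K/2)\le\pr(W>K/4)+\e^{-K/4}.
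\]

By Step 1 an infinite heavy ray contains a heavy child of $\cL$. By Step 2 this has probability at most $\pr(S_\eta>K)+C_\delta\eta K$. Let $\eta\downarrow0$ and then $K\uparrow\infty$.
\end{proof}

\begin{prop}\label{prop:W}
The variable $W$ is a function of the marks, and $\Lambda_t(\bar u_t)\to W$ in probability along the subsequence.
\end{prop}

\begin{proof}
Given the marks of generations below $k$, the sum $W=\sum_{|v|=k}\e^{-\tau_v}W_v$ has independent terms. Delete the terms exceeding $\delta\le1$. What remains has a conditional mean $w_{k,\delta}$ and conditional variance at most $\delta w_{k,\delta}$. Chebyshev's inequality gives $\pr(w_{k,\delta}>K)\le2\pr(W\ge K/2)$ for $K\ge8$. By Lemma~\ref{lem:atoms},
\[
\limsup_{k\to\infty}\pr(|W-w_{k,\delta}|>\varepsilon)\le2\pr(W\ge K/2)+\delta K/\varepsilon^2 .
\]
So $W$ is a limit in probability of functions of the marks, and is itself such a function. Joint convergence with the marks now gives $\Lambda_t(\bar u_t)-W\Rightarrow0$.
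\end{proof}

\subsection{Proof of Theorem~\ref{th:cond}}
It suffices to work along a subsequence on which $\Lambda_t(\bar u_t)\to W$ almost surely. By Lemma~\ref{lem:shift}, $\Lambda_t(\bar u_t+y)\to W\e^{-y}$ locally uniformly in $y$. Hence $a_t\e^{-\bar u_t}\to W$.

For an independent copy of $Y$ let $H(u)=\inf\{s:Y(s)>\e^u\}$, and let $\E'$ denote expectation over this copy. We have $H(u)-u\to-\log\xi$ and $H(u)\ge(u-\log A)^+$. The two parts of Lemma~\ref{lem:shift} and dominated convergence give, for all $z>0$,
\begin{equation}\label{eq:comp}
\sum_n\pr\big(Z_n(t)>z\e^{\bar u_t}\,\big|\,\cG_{n-1}\big)=\E'\big[\Lambda_t(H(\bar u_t+\log z))\big]\to\frac{W\,\E\xi}z=\frac Wz .
\end{equation}
Each summand is at most $\pr(Y(Ft)>z\e^{\bar u_t})$, which tends to zero because $F<1$.

We conclude with the usual exponential martingale. Let $g\ge0$ be continuous with compact support in $(0,\infty]$. Put
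\[
I_n=g(\e^{-\bar u_t}Z_n(t)),\qquad q_n=\E[1-\e^{-I_n}\mid\cG_{n-1}],\qquad c_g=\int(1-\e^{-g(z)})z^{-2}\,\di z .
\]
By~\eqref{eq:comp}, $\sum q_n\to Wc_g$ and $\max q_n\to0$. Stop the martingale $\prod_{j\le n}\e^{-I_j}/(1-q_j)$ just before $\sum_{j\le n}q_j$ exceeds $K$, and call its terminal value $L_t$. For large $t$ it is bounded by $\e^{2K}$, and its value at each fixed $n$ tends to one. Thus $\E[L_tU]\to\E U$ for bounded $\cG_k$-measurable $U$. By approximation this extends to all bounded functions $U$ of the marks.

By Proposition~\ref{prop:W} we may take $U=h(W)\e^{-Wc_g}\mathbf 1_{\{Wc_g<K\}}$ with $h$ bounded. Letting $K\to\infty$ yields
\[
\E\big[h(W)\e^{-\sum I_n}\big]\to\E\big[h(W)\e^{-Wc_g}\big].
\]
So, jointly with $W$, the process $\sum_n\delta(\e^{-\bar u_t}Z_n(t))$ converges to a Cox process with intensity $Wz^{-2}\di z$. Dividing the points by $a_t\e^{-\bar u_t}\to W$ proves the theorem.\qed

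\subsection{Proof of Corollary~\ref{cor:ratio}}\label{sec:ratio}
Now $m$ is arbitrary. The next lemma lets us pass to the times $\tau_n$. Part (a) is an argument in the style of Dekking and Host~\cite{DH}.

\begin{lem}\label{lem:time}
\begin{enumerate}[(a)]
\item If $t_n$ is a median of $\tau_n$, then $\tau_n-t_n$ is tight.
\item For each $k$, $Z^{(k)}(t+y)/Z^{(k)}(t)\to\e^y$ in probability, uniformly for bounded $y$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $D_r$ now be the number of children of the root born by time $r$, so $D_r\to\infty$. Looking at their subtrees gives $\pr(\tau_n>s+r)\le\E[\pr(\tau_n>s)^{D_r}]$. The choice $s=t_n$ bounds the upper tail by $\E2^{-D_r}$. The choice $s=t_n-r-1$ makes the left side at least $\frac12$. This forces $\pr(\tau_n>t_n-r-1)\to1$ as $r\to\infty$, uniformly in $n$.

(b) If $m>1$, write $a_t=\e^{u_t-T}$. In both phases $Z^{(k)}(t)/a_t$ has a limit law on $(0,\infty)$. Also $\log a_t\sim t$ and $a_{t+y}/a_t\to\e^y$ in probability, by Lemma~\ref{lem:psi} or Lemma~\ref{lem:shift}. Since $A$ has all moments,
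\begin{equation}\label{eq:maxA}
\max_{n\le M(t)}A_n=\e^{o(t)}\quad\text{almost surely.}
\end{equation}
As $Z_n(t)\le A_n\e^{F_nt}$, the fitnesses of the $k$ largest families tend to one in probability. Given $\cF_t$, Chebyshev's inequality shows that each of them grows by a factor $\e^y+\oP(1)$ in time $y>0$. Hence
\[
Z^{(k)}(t+y)/a_{t+y}\ge(1-\oP(1))\,Z^{(k)}(t)/a_t .
\]
The two sides have the same limit law, so their ratio tends to one. Uniformity follows from monotonicity in $y$.
\end{proof}

For deterministic times the ratios converge by Theorem~\ref{th:marked} or Theorem~\ref{th:cond}. Lemma~\ref{lem:time} carries this over to $\tau_n$. The last claim follows from $N/Z^{(1)}\ge\sum_{k\le K}Z^{(k)}/Z^{(1)}$, because $\sum_k\Theta_k^{-\gamma/\lambda}=\infty$.\qed

\section{The condensate}\label{sec:condensate}
We keep $\gamma=1$ and assume the hypotheses of Theorem~\ref{th:rv}, so that $\omega=(1-m)/(1+b)$. We write $X\simeq X'$ if $X/X'\to1$ in probability.

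\subsection{Preliminaries}
Let $\kappa(a)=\int\e^{-(1-f)a}\mu(\di f)$. By Karamata's theorems and Potter's bounds \cite[Sections~1.5--1.7]{BGT},
\[
\kappa(a)\sim\Gamma(\alpha+1)\,\mu(1-1/a,1).
\]
Moreover, under $\e^{-(1-f)a}\mu(\di f)/\kappa(a)$ the variable $a(1-f)$ converges in law to the Gamma distribution $\mathfrak g$ of shape $\alpha$ and rate one. Its negative moments of any order below $\alpha$ stay bounded.

The function $\nu(a)=\e^{-a}\E N(a)$ equals $\sum_{j\ge0}k^{*j}*\kappa$, where $k(a)=\e^{-a}\pi_0(a)\le b\kappa(a)$ and $\int k=m$. In the $j$th convolution one of the $j+1$ arguments is at least $a/(j+1)$, and $\kappa(a/(j+1))\le C(j+1)^{\alpha+1}\kappa(a)$. Using $m<1$ and $b\int\kappa=b+m$, we obtain
\begin{equation}\label{eq:nu}
\nu\le C\kappa,\qquad 1+b\int_0^\infty\nu=\frac1\omega .
\end{equation}

Define
\[
J(s)=\sum_{\tau_n>s}\e^{-\tau_n},\qquad\hat M(s)=\e^{-s}M(s).
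\]
We have $\E\sum_n\e^{-\tau_n}=1/(1-m)$. By~\eqref{eq:nu}, $\E J(s)\le b\int_s^\infty\nu=s^{1-\alpha+o(1)}$. Proposition~\ref{prop:reg} gives, almost surely and locally uniformly in $y$,
\begin{equation}\label{eq:J}
\hat M(s+y)/\hat M(s)\to1,\qquad J(s)/\hat M(s)\to\infty,\qquad J(s+y)/J(s)\to1 .
\end{equation}

Let $\sigma_t=\inf\{s:M(s)\ge1/\kappa(t)\}$ and $n_t=M(\sigma_t)=1/\kappa(t)+O(1)$. Then $\sigma_t\sim\alpha\log t$ almost surely. By Lemma~\ref{lem:time}(a), $\sigma_t$ is within $\OP(1)$ of a deterministic function. Since $\hat M(s)=\e^{o(s)}$, \eqref{eq:J} gives $J(\sigma_t)=t^{o(1)}$. Therefore
\begin{equation}\label{eq:young}
\E J(\sqrt t)=o(J(\sigma_t))\quad\text{almost surely.}
\end{equation}

Next we identify $a_t$. For $u=t-\sigma_t+y$ and $x=t(1-f)$, the integrand of $\Lambda_t(u)$ is $M(\sigma_t-y-u(1-f)/f)$. It is asymptotic to $n_t\e^{-y-x}$ for bounded $x$, and it is at most $Cn_t\e^{-x/4}$ by~\eqref{eq:potter}. The part $x>K$ of the integral is thus $O(\e^{-K/8}n_t\kappa(t/8))=O(\e^{-K/8})$. So $\Lambda_t(u)\to\e^{-y}$, and
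\begin{equation}\label{eq:at}
a_t\sim\e^{t-\sigma_t}\quad\text{almost surely.}
\end{equation}

\subsection{Contribution of old families}
Call a family \emph{old} if $\tau_n\le\sqrt t$, and \emph{young} otherwise. Let $h$ be almost everywhere continuous with $0\le h(x)\le C(1+1/x)$, and put
\[
S_r(h)=\sum_{n\text{ old}}Z_n(r)\,h(r(1-F_n)).
\]

\begin{lem}\label{lem:old}
For deterministic $r=r(t)\in[t/2,t]$,
\[
S_r(h)=\Big(\int h\,\di\mathfrak g+\oP(1)\Big)\,\e^r\kappa(r)J(\sigma_t).
\]
\end{lem}

\begin{proof}
Let $y=\e^{r-\sigma_t}$. By~\eqref{eq:J}, $y=o(\e^r\kappa(r)J(\sigma_t))$.

Consider first $n\le n_t$. For old $n$, Jensen's inequality gives $\E[Z_n(r)^{1/2}\mid\cG_{n-1}]\le C\kappa(t)\e^{(r-\tau_n)/2}$. By~\eqref{eq:potter}, $\e^{(\sigma_t-\tau_n)/2}\le C(n_t/n)^{3/4}$. So these conditional means sum to $O(y^{1/2})$. As $y$ is within a tight factor of a deterministic quantity, stopping the sum and applying Markov's inequality gives $\sum_{n\le n_t}Z_n(r)^{1/2}=\OP(y^{1/2})$. Hence $\sum_{n\le n_t}Z_n(r)=\OP(y)$. Also $\max_{n\le n_t}1/(r(1-F_n))=\OP(1)$ by a union bound. These families are therefore negligible.

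For old $n>n_t$ let $U_n=Z_n(r)h(r(1-F_n))$ and $w_n=\e^{r-\tau_n}\kappa(r)$. Fix $p\in(1,\min(\alpha,2))$. Since $\E Y(s)^p\le C\e^{ps}$, we have, uniformly in $n$,
\[
\E[U_n\mid\cG_{n-1}]=\Big(\int h\,\di\mathfrak g+o(1)\Big)w_n,\qquad\E[U_n^p\mid\cG_{n-1}]\le Cy^{p-1}w_n .
\]
By~\eqref{eq:young}, $w:=\sum w_n\simeq\e^r\kappa(r)J(\sigma_t)$. In particular $w/y\to\infty$ in probability.

Let $\Delta$ be the sum of the centred $U_n$, and condition on $\cG_{n_t}$, which determines $y$. We use the von Bahr--Esseen inequality $\E|\sum d_n|^p\le2\sum\E|d_n|^p$ for martingale differences~\cite{vBE}. Apply it to the martingale stopped before the partial sums of $w_n$ exceed $2^{j+1}Ky$. This gives
\[
\pr\big(|\Delta|>\varepsilon w,\ 2^jKy\le w<2^{j+1}Ky\big)\le C\varepsilon^{-p}(2^jK)^{1-p}.
\]
Summing over $j\ge0$ and letting $K\to\infty$ shows that $\Delta=\oP(w)$.
\end{proof}

\subsection{Contribution of young families}

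\begin{lem}\label{lem:N}
Let $B_t=\e^t\kappa(t)J(\sigma_t)$. Then $N(t)\simeq B_t/\omega$. For $h$ as above with $h(x)\to0$ as $x\to\infty$,
\begin{equation}\label{eq:wave}
\sum_nZ_n(t)\,h(t(1-F_n))=\Big(\int h\,\di\mathfrak g+\oP(1)\Big)B_t .
\end{equation}
\end{lem}

\begin{proof}
The old families have total size $S_t(1)\simeq B_t$. Every young family lies in the subtree of exactly one young child of an old family. Fix $w>0$ and sort these children by their birth time.
\begin{itemize}
\item Those born in $(\sqrt t,t/2]$ have, at time $t$, a total progeny of mean at most $C\e^t\kappa(t)\E J(\sqrt t)$, by~\eqref{eq:nu}. This is negligible by~\eqref{eq:young}.
\item Those born in $(t/2,t-w]$ have, given $\cF_{t/2}$, a progeny of mean at most $b\,\e^{t/2}S_{t/2}(1)\int_w^\infty\nu$. By Lemma~\ref{lem:old}, $\e^{t/2}S_{t/2}(1)\simeq2^\alpha B_t$. So this part is a small multiple of $B_t$ when $w$ is large.
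\item Given $\cF_{t-w}$, the progeny of those born in $(t-w,t]$ is a sum of $S_{t-w}(1)\simeq\e^{-w}B_t$ independent terms with bounded variances. An individual of fitness $f$ contributes the mean $\int_0^wbf\e^{fs}\e^{w-s}\nu(w-s)\,\di s$. By Lemma~\ref{lem:old}, all but a vanishing fraction of these individuals have fitness tending to one. So this part is $\simeq B_t\,b\int_0^w\nu$.
\end{itemize}
Letting $w\to\infty$ and using~\eqref{eq:nu} gives $N(t)\simeq B_t/\omega$.

In~\eqref{eq:wave}, young families with $t(1-F_n)\le K$ contribute a mean of at most $C_K\e^t\kappa(t)\E J(\sqrt t)$, which is negligible. The other young families contribute at most $N(t)\sup_{x>K}h(x)$. Now apply Lemma~\ref{lem:old} and let $K\to\infty$.
\end{proof}

Since $M(t)/N(t)\to b/(1+b)$, the lemma gives the recursion
\begin{equation}\label{eq:rec}
\hat M(t)\simeq\frac b{1-m}\,\kappa(t)J(\sigma_t).
\end{equation}
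If $t'/t$ converges to some $x>0$, then $\sigma_{t'}-\sigma_t$ stays bounded. So~\eqref{eq:J} and~\eqref{eq:rec} imply
\begin{equation}\label{eq:rv}
\hat M(t')/\hat M(t)\to x^{-\alpha}\quad\text{in probability.}
\end{equation}

\begin{lem}\label{lem:Karamata}
We have $J(t)\simeq t\hat M(t)/(\alpha-1)$.
\end{lem}

\begin{proof}
An individual of fitness $f$ alive at time $t$ contributes $\e^{-t}bf/((1-f)(1-m))$ to the conditional mean of $J(t)$. Apply~\eqref{eq:wave} with $h(x)=1/x$, for which $\int h\,\di\mathfrak g=1/(\alpha-1)$, and then~\eqref{eq:rec}. This gives
\[
\E[J(t)\mid\cF_t]=\frac{b\,\e^{-t}}{1-m}\sum_nZ_n(t)\frac{F_n}{1-F_n}\simeq\frac{t\hat M(t)}{\alpha-1}.
\]
On the other hand, $J(t)=\int_t^\infty\hat M(s)\,\di s-\hat M(t)$. By~\eqref{eq:rv} and bounded convergence, for every $K$,
\[
\frac{J(t)}{t\hat M(t)}\ge\int_1^K\min\Big(1,\frac{\hat M(xt)}{\hat M(t)}\Big)\di x-\frac1t\to\int_1^Kx^{-\alpha}\,\di x\quad\text{in probability.}
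\]
So the non-negative variable $J(t)/\E[J(t)\mid\cF_t]$ has mean one and is at least $1-\oP(1)$. It therefore tends to one in probability.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rv}}
Part (i) is~\eqref{eq:wave} with $h=\mathbf 1_{(0,x)}$.

The time $\sigma_t$ is deterministic up to $\OP(1)$. By~\eqref{eq:J}, Lemma~\ref{lem:Karamata} and~\eqref{eq:rec} may therefore be used at time $\sigma_t$. We get $J(\sigma_t)\simeq\sigma_tn_t\e^{-\sigma_t}/(\alpha-1)$, and with~\eqref{eq:at},
\begin{equation}\label{eq:Nt}
N(t)\simeq\frac{\alpha\log t}{\omega(\alpha-1)}\,a_t .
\end{equation}
Theorem~\ref{th:cond} now gives (ii) for deterministic times. Lemma~\ref{lem:time} and Proposition~\ref{prop:reg} give it along $\tau_n$.

By~\eqref{eq:rec}, $\hat M(s)=s^{-\alpha+\oP(1)}$. Hence $J(\sigma_t)=(\log t)^{1-\alpha+\oP(1)}$, and Lemma~\ref{lem:N} gives (iii).

\medskip\noindent\emph{Upper bound in (iv).}
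Fix $w$ and split the indices in $(\e^{-w}M(t),M(t)]$ into blocks $(\e^{-(j+1)\delta}M(t),\e^{-j\delta}M(t)]$. By Proposition~\ref{prop:reg}, the families in block $j\ge1$ eventually have age at least $(j-1)\delta$. Apply the strong law of large numbers to the i.i.d.\ variables $Y_n(F_n(j-1)\delta)$ and let $\delta\downarrow0$. Almost surely, these families have total size at least $(\int_0^w\kappa-o(1))M(t)$. Each of them has size $\e^{o(t)}$ by~\eqref{eq:maxA}, so removing the largest family does not affect this bound. Letting $w\to\infty$,
\[
\liminf_{t\to\infty}\frac{N(t)-Z^{(1)}(t)}{N(t)}\ge\frac b{1+b}\int_0^\infty\kappa=1-\omega .
\]

\noindent\emph{Lower bound in (iv).}
For large $n$ define $s_n$ by $1/\kappa(s_n)=n\log n\log\log n$, and let $E_n=\{F_n>1-1/s_n\}$. These events are independent, and $\sum\pr(E_n)=\infty$. We claim that
\begin{equation}\label{eq:planted}
Z_n(s_n)/N(s_n)\to\omega\quad\text{in probability under }\pr(\,\cdot\mid E_n).
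\end{equation}

The times $\sigma_{s_n}$ and $\tau_n$ are both deterministic up to $\OP(1)$ and asymptotic to $\log n$. By~\eqref{eq:J} and~\eqref{eq:rv}, $\hat M(\sigma_{s_n})\simeq\hat M(\tau_n)$. In other words, $\e^{\sigma_{s_n}-\tau_n}\simeq\log n\log\log n$. Let $N'$ be the population at time $s_n$ outside the subtree of the $n$th family. By~\eqref{eq:at} and~\eqref{eq:Nt},
\[
N'\le N(s_n)=\OP\big(\e^{s_n-\tau_n}/\log\log n\big).
\]
The pair $(\tau_n,N')$ is independent of the marks in that subtree. So this bound on $N'$ also holds given $E_n$.

Given $E_n$, whp $Z_n(s_n)\ge\frac13\xi_n\e^{s_n-\tau_n}$, so $N'$ is negligible. We count the descendants of the $n$th family as in Lemma~\ref{lem:N}. Children born before $s_n-w$ have a progeny of conditional mean at most $b\,\e^{s_n-\tau_n}\int_w^\infty\nu$. The later children have a progeny $\simeq Z_n(s_n)\,b\int_0^w\nu$. Letting $w\to\infty$ and using~\eqref{eq:nu} proves~\eqref{eq:planted}.

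Fix $\varepsilon,L>0$. For large $n_0$ choose $n_1$ with $\sum_{n=n_0}^{n_1}\pr(E_n)\in[L,L+1]$. The probability that $Z_n(s_n)<(\omega-\varepsilon)N(s_n)$ for all $n\ge n_0$ is at most
\[
\e^{-L}+(L+1)\sup_{n\ge n_0}\pr\big(Z_n(s_n)<(\omega-\varepsilon)N(s_n)\,\big|\,E_n\big).
\]
Let $n_0\to\infty$ and then $L\to\infty$. Almost surely, $Z_n(s_n)\ge(\omega-\varepsilon)N(s_n)$ for infinitely many $n$. This completes the proof.\qed

\end{document}
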